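\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mP}{\mathbf{P}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\df}{\operatorname{df}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{Stability of $\alpha(G(n,r,s))$ for growing $r$ and $s$:\\ thresholds and hitting times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The graph $G(n,r,s)$ joins two $r$-subsets of $[n]$ when they have exactly $s$ common elements. We ask how many of its edges can be deleted at random before its independence number exceeds $\binom{n-s-1}{r-s-1}$, the size of a star. For $s\ge1$ the threshold was known for fixed $r$, up to a constant factor. We let $r$ and $s$ grow and treat, up to logarithmic factors, the whole range $s\ll r\ll n/s$ in which stars can be the largest independent sets. For $s\ll\sqrt r$ we prove a hitting time theorem and find the sharp threshold. For $s\gg\sqrt r$ the same formula is too small by a factor $\exp(s^2/r)$, up to a logarithmic factor in the exponent.\\
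{\bf Keywords:} generalized Johnson graphs, random subgraphs, independence number, hitting time, forbidden intersections.
\end{abstract}

\section{Introduction}

The generalized Johnson graph $G(n,r,s)$ has the $r$-element subsets of $[n]=\{1,\dots,n\}$ as its vertices, and two of them are adjacent when their intersection has size $s$. Its independent sets are the families with one forbidden intersection size, and finding $\alpha(G(n,r,s))$ is the Erd\H os--S\'os problem.

Put $t=s+1$. For a $t$-set $Z$, the \emph{star} $\cS_Z$ consists of all vertices containing $Z$. It is an independent set of size
$$N=\binom{n-t}{r-t}.$$
For $s=0$ and $n\ge2r$ no independent set is larger, by the Erd\H os--Ko--Rado theorem \cite{EKR}. For $s\ge1$ the following is known.

\begin{theorem}[\cite{FF,KL,KZ}]\label{known}
The equality $\alpha(G(n,r,s))=N$ holds in each of these cases:
\begin{enumerate}
\item $s$ and $r>2s+1$ are fixed and $n$ is large;
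\item $s$ is fixed and $C(s)\le r\le n/C(s)$;
\item $n=\lceil r^a\rceil$ and $t=\lceil r^b\rceil$, where $0<b<1/2$, $a>1+2b$ and $r$ is large.
\end{enumerate}
\end{theorem}

When $n<(s+2)(r-s)$ there are $t$-intersecting families larger than a star \cite{AK}. For fixed $s$ that range is studied in \cite{EKL}.

\begin{definition}
Give the edges of $G(n,r,s)$ independent labels, uniform on $[0,1]$. The edges with labels at most $p$ form the random graph $G_p=G_p(n,r,s)$.
\end{definition}

The stability problem, which goes back to \cite{BGPR}, asks for which $r(n)$, $s(n)$ and $p(n)$ we have $\alpha(G_p)=\alpha(G(n,r,s))$ with high probability (w.h.p.). For $s=0$ it has been solved, and hitting time versions are studied in \cite{BKL,Yang}.

\begin{theorem}[\cite{BNR,BBN,DT,DK,BKL}]
For $n>2r+1$ the property $\alpha(G_p(n,r,0))=\binom{n-1}{r-1}$ has the sharp threshold $\ln\bigl(n\binom{n-1}{r}\bigr)/\binom{n-r-1}{r-1}$.
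\end{theorem}

For $s\ge1$ the results we know of concern fixed $r$. Pyaderkin \cite{Pya} found the threshold for stability up to a constant factor in $\alpha$, and exact stability for $s=1$ is proved in \cite{Kos}. The closest predecessor of this paper is a theorem of Koshelev and Raigorodskii. Its proof builds on the supersaturation method of Kupavskii and Shubin \cite{KS}.

\begin{theorem}[\cite{KR}]\label{KRthm}
Fix $s\ge1$, $r>2s+2$ and $\varepsilon>0$, and put
$$p^*=\frac{\ln\left(\binom n{s+1}\binom{n-s-1}{r}\right)}{\binom rs\binom{n-r-s-1}{r-2s-1}}.$$
Then w.h.p. $\alpha(G_p)>N$ if $p\le(1-\varepsilon)p^*$, and w.h.p. $\alpha(G_p)=N$ if $p/p^*\to\infty$.
\end{theorem}

They suggest that $p^*$ is the sharp threshold, and they point out that the problem for general sequences $r(n)$, $s(n)$ is open. Growing parameters have been treated for the denser graph in which all intersections below a given size are edges \cite{PR}. There the independent sets are described by the Ahlswede--Khachatrian theorem, which does not apply to $G(n,r,s)$.

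We allow both parameters to grow. Put
$$L=\ln\frac nr,\qquad \Lambda=\ln\binom nr,\qquad
D=\min\left\{\binom rs\binom{n-r-s-1}{r-2s-1},\ \binom{n-r-1}{r-s-1}\right\},\qquad p_0=\frac\Lambda D.$$
Here $D$ is the least number of neighbours that a vertex outside a star has in that star. Our standing assumption, with a large absolute constant $C$, is
\begin{equation}\label{range}
s\ge1,\qquad n\ge3r,\qquad n\ge CrtL^2,\qquad r\ge CtL .
\end{equation}
For $k=1,2$ let $\tau_k$ be the least $p$ such that, for every star, every vertex outside it has at least $k$ neighbours in it in $G_p$. There is an absolute constant $C$ for which the next two theorems hold as $n\to\infty$.

\begin{theorem}\label{sharp}
Assume \eqref{range} and $r\ge Ct^2L$. Then w.h.p. the following hold for all $p$ simultaneously:
\begin{enumerate}
\item $\alpha(G_p)=N$ if and only if $p\ge\tau_1$;
\item the stars are the only independent sets of size at least $N$ in $G_p$ if and only if $p\ge\tau_2$.
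\end{enumerate}
Moreover, $\tau_1/p_0$ and $\tau_2/p_0$ tend to $1$ in probability. Thus $p_0$ is the sharp threshold for both properties.
\end{theorem}

\begin{theorem}\label{wide}
Assume \eqref{range} and fix $\varepsilon>0$.
\begin{enumerate}
\item If $p\le p_0\max\{1-\varepsilon,\ e^{s^2/r}/(2\Lambda)\}$, then w.h.p. $\alpha(G_p)>N$.
\item If $p\ge p_0\exp\bigl(C(1+t^2L/r)\bigr)$, then w.h.p. the stars are the only independent sets of size at least $N$ in $G_p$.
\end{enumerate}
In particular, the threshold is $D^{-1+o(1)}$ throughout the range \eqref{range}.
\end{theorem}

\begin{remark}
Let $r=n^a$ and $s=n^b$. Then \eqref{range} holds whenever $0\le b<a$ and $a+b<1$, while for $a+b>1$ stars are not the largest independent sets. If $2b<a$, Theorem \ref{sharp} applies. If $2b>a$, Theorem \ref{wide} shows that its conclusion is false. So the range of each theorem is optimal on the polynomial scale.
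\end{remark}

\begin{remark}
In Theorem \ref{sharp} we have $p_0\sim p^*$ when $r^2\le sn/6$, which confirms the formula of \cite{KR} there. When $r^2\ge2sn$, the second expression for $D$ is the smaller one. The last obstruction is then a set that misses only one element of the centre of a star.
\end{remark}

\begin{remark}
Theorem \ref{known} does not cover the range \eqref{range}, and we do not use it. The equality $\alpha(G(n,r,s))=N$ in this range is the case $p=1$ of Theorem \ref{wide}. Our results do not cover $r<CtL$, which includes fixed $r$, or $n<CrtL^2$. For $s\gg\sqrt r$ the exponents in the two parts of Theorem \ref{wide} differ by a factor of order $L$.
\end{remark}

\section{Preliminaries}

From now on \eqref{range} holds, $C$ is sufficiently large and $n\to\infty$. The constants $C_0,C_1,C_2$ are absolute and do not depend on $C$. Put $\sigma=r/n=e^{-L}$. Then $\sigma tL^2\le1/C$ and $L\ge\ln(Ct)$. It follows from \eqref{range} that $r\to\infty$ and $t/r\to0$. We also have
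\begin{equation}\label{basic}
rL\le\Lambda\le r(L+1),\qquad N\ge(\sigma/2)^t\binom nr\ge\sigma^{2t}\binom nr .
\end{equation}
We write $e(\cF)$ for the number of edges of $G(n,r,s)$ inside $\cF$, and $e(\cF,\cF')$ for the number of adjacent pairs in $\cF\times\cF'$.

\begin{lemma}\label{deg}
A vertex $F$ with $|F\cap Z|=j\le s$ has $D_j=\binom{r-j}{s-j}\binom{n-r-t+j}{r-t-s+j}$ neighbours in $\cS_Z$. We have $\min_jD_j=D$ and $\ln D\ge0.99\Lambda$. Further, $D=D_0$ if $r^2\le sn/6$, and $D=D_s$ if $r^2\ge2sn$.
\end{lemma}

\begin{proof}
The formula is a direct count. The ratio $D_{j+1}/D_j=\frac{s-j}{r-j}\cdot\frac{n-r-s+j}{r-2s+j}$ decreases in $j$, so the minimum is $D_0$ or $D_s$. Next, $D_j\ge\binom{n-r-t}{r-t-s}\ge(n/2r)^{r-2t}\ge e^{0.99\Lambda}$. Finally, $D_0/D_s$ lies between $\binom rs(\sigma/2)^s$ and $\binom rs(2\sigma)^s$, and $(r/s)^s\le\binom rs\le(er/s)^s$.
\end{proof}

Our first tool is the spread approximation of Kupavskii and Zakharov \cite{KZ}. For $\cG\subseteq\binom Va$ let $\mu(\cG)=|\cG|/\binom{|V|}{a}$ be its density. The \emph{link} $\cG(T)=\{F\setminus T:T\subseteq F\in\cG\}$ is regarded as a family on $V\setminus T$.

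\begin{definition}
A family $\cG$ is \emph{$c$-global} if $|\cG(T)|\le(c\sigma)^{|T|}|\cG|$ for all $T$. A family $\cP$ is a \emph{$\zeta$-piece} with \emph{kernel} $K$ if all its members contain $K$, the link $\cP(K)$ is $6$-global, and $\mu(\cP(K))\ge e^{|K|}\zeta$. In particular $|K|\le\ln(1/\zeta)$.
\end{definition}

\begin{lemma}\label{pieces}
Let $|V|\ge n/2$, $a\le r$ and $\zeta>0$.
\begin{enumerate}
\item Every $\cG\subseteq\binom Va$ can be partitioned into $\zeta$-pieces and a remainder of density at most $\zeta$.
\item Let $\cP$ be a $\zeta$-piece with kernel $K$, and let $12\sigma|K'|\le1$. The members of $\cP(K)$ that avoid $K'$ form a $12$-global family $\cP^{K'}$ on $V\setminus(K\cup K')$. Its size is at least $|\cP|/2$ and its density is at least $e^{|K|}\zeta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
While the remaining family $\cG'$ has density above $\zeta$, take a maximal set $K$ with $|\cG'(K)|\ge(6\sigma)^{|K|}|\cG'|$ and remove the members containing $K$. By maximality, $\cG'(K)$ is $6$-global. At most a fraction $(2\sigma)^{|K|}$ of all $a$-sets contain $K$, so $\mu(\cG'(K))\ge3^{|K|}\zeta$. For the second part, at most $6\sigma|K'||\cP|\le|\cP|/2$ members of $\cP(K)$ meet $K'$.
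\end{proof}

The second tool is the level-$d$ inequality of Keller, Lifshitz and Marcus. Here $f^{=d}$ is the part of degree exactly $d$ in the orthogonal (Efron--Stein) decomposition of $f$.

\begin{theorem}[\cite{KLM}]\label{level}
There is a constant $C_0$ with the following property. Let $\Omega$ be a finite probability space, let $f\colon\Omega^v\to\{0,1\}$ have mean $\alpha>0$, and let $\rho>1$. Suppose that, for every $j$, fixing the values of any $j$ coordinates gives a function of mean at most $\rho^j\alpha$. Then for $1\le d\le\frac14\ln(1/\alpha)$,
$$\|f^{=d}\|_2^2\le\alpha^2\left(\frac{C_0\rho^4\ln(1/\alpha)}{d}\right)^d .$$
\end{theorem}

We use it in the following form. Let $g\colon\Omega^v\to[0,1]$ take rational values and satisfy the same hypothesis with $\rho=8$. Let $\mE g\ge e^{-2Q}$, where $1\le Q\le v/2$. Then
\begin{equation}\label{leveld}
\|g^{=d}\|_2^2\le(\mE g)^2(C_2Q)^d\qquad\text{for all }d\ge1 .
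\end{equation}
Indeed, choose $M$ so that $Mg$ is integer-valued, and give each coordinate an additional uniform label in $\mathbb Z_M$. Let $f$ indicate that the sum of the labels modulo $M$ is less than $Mg$. Conditioned on fewer than $v$ coordinates, $f$ and $g$ have the same mean, so $f^{=d}=g^{=d}$ for $d<v$. Since also $8^v\mE g\ge1$, Theorem \ref{level} applies to $f$ and gives \eqref{leveld} for $d\le\frac14\ln(1/\mE g)$. For larger $d$ we have $\|g^{=d}\|_2^2\le\mE g\le(\mE g)^2e^{4d}$.

The third tool is an entropy inequality, a special case of a result in \cite{CGM}. We include its short proof.

\begin{definition}
The \emph{deficiency} of a random $a$-subset $F$ of a $v$-element set is $\df(F)=\ln\binom va-H(F)$. This is its Kullback--Leibler divergence from the uniform distribution.
\end{definition}

\begin{lemma}\label{entropy}
List the elements of $F$ in a uniformly random order $x_1,\dots,x_a$, and put $\delta_j=\ln(v-j+1)-H(x_j\mid x_1,\dots,x_{j-1})$. Then $0\le\delta_1\le\dots\le\delta_a$ and $\delta_1+\dots+\delta_j=\df(\{x_1,\dots,x_j\})$. In particular, a uniformly random $j$-subset of $F$ has deficiency at most $\frac ja\df(F)$.
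\end{lemma}

\begin{proof}
The identity is the chain rule. Condition on $x_1,\dots,x_{j-1}$, and let $\nu$ be the common law of $x_j$ and $x_{j+1}$ on the $v'=v-j+1$ remaining elements. As $x_{j+1}\ne x_j$, the inequalities of Gibbs and Jensen give
$$H(x_{j+1}\mid x_j)\le-\mE\ln\frac{\nu(x_{j+1})}{1-\nu(x_j)}\le H(\nu)+\ln\Bigl(1-\sum_x\nu(x)^2\Bigr)\le H(\nu)+\ln\Bigl(1-\frac1{v'}\Bigr).$$
Averaging, we obtain $\delta_{j+1}\ge\delta_j$.
\end{proof}

Finally, let $\pi_i(v,a,b)$ be the probability that independent uniform subsets of sizes $a$ and $b$ of a $v$-set have exactly $i$ common elements. Conditioning on a given element lying in the first set only, we get from Bayes' formula
\begin{equation}\label{bayes}
\pi_i(v-1,a-1,b)=\pi_i(v,a,b)\,\frac{1-i/a}{1-b/v}.
\end{equation}
Put $\gamma=4s/r$. If $i\le s$ and $a\ge r/2$, the last fraction is at least $e^{-\gamma}$. If $b\le r$ and $v\ge n/2$, it is at most $1/(1-2\sigma)$. The same holds with the two sets interchanged.

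\begin{definition}
For $\cG\subseteq\binom Va$ and $\cH\subseteq\binom Vb$ define $R_i(\cG,\cH)$ by
$$\bigl|\{(F,F')\in\cG\times\cH:|F\cap F'|=i\}\bigr|=R_i(\cG,\cH)\,\pi_i(|V|,a,b)\,|\cG||\cH|.$$
Equivalently, a uniform pair with intersection of size $i$ lies in $\cG\times\cH$ with probability $R_i(\cG,\cH)\mu(\cG)\mu(\cH)$.
\end{definition}

\section{Proof}

\begin{proof}[Proof of the easy part]
We prove part 1 of Theorem \ref{wide}, and then the ``only if'' statements and the estimates of $\tau_1,\tau_2$ in Theorem \ref{sharp}.

Let $p\le(1-\varepsilon)p_0$ and fix a star. By Lemma \ref{deg} and \eqref{basic}, at least $N=e^{(1-o(1))\Lambda}$ vertices outside it have exactly $D$ neighbours in it. Each loses all these edges with probability $(1-p)^D\ge e^{-(1-\varepsilon+o(1))\Lambda}$, and these events are independent. So w.h.p. one of them occurs, and then $\tau_1>p$ and $\alpha(G_p)>N$.

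Now let $p\le p_0e^{s^2/r}/(2\Lambda)$. If $s^2<r$, the previous paragraph applies. Otherwise $r^2/n\le s^2\sigma\le s/6$, so $D=D_0$. Take disjoint $t$-sets $Z,Z'$ and consider the vertices that contain one of them and avoid the other. There are at least $2(1-t\sigma)N\ge1.9N$ such vertices. They span a bipartite graph with parts of size at most $N$ and with degree
$$\binom{r-t}{s}\binom{n-r-t}{r-t-s}\le(1-t/r)^sD_0\le e^{-s^2/r}D .$$
The expected number of its edges in $G_p$ is at most $N/2$, so w.h.p. at most $0.6N$ are present. Deleting one end of each leaves an independent set of size at least $1.3N$.

Assume next the hypotheses of Theorem \ref{sharp}. Then $t\le\sqrt r$, and so $t\ln n=o(\Lambda)$. For $p=(1+\varepsilon)p_0$, a given vertex has at most one neighbour in a given star not containing it with probability at most $(1+pD)(1-p)^{D-1}=e^{-(1+\varepsilon-o(1))\Lambda}$. There are at most $n^te^\Lambda$ such pairs, so w.h.p. $\tau_2\le p$.

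If $p<\tau_1$, some star can be enlarged. If $p<\tau_2$, we can add a vertex to some star after deleting at most one of its members. The resulting independent set is not a star, because two stars share at most $\sigma N$ members.
\end{proof}

For the hard part we count edges in families that are far from every star, and then in families that are close to one. This division is the usual one for $s=0$; see for example \cite{DT}. The main step is the next lemma. Its base case follows the way Theorem \ref{level} is applied to intersecting families in \cite{KLM}. Choosing common elements so that links keep their density resembles the fairness proposition of \cite{KL}. What we add is a way to restore globalness after each choice, at the cost of a constant factor.

Put $Q=7tL$ and $w=\lfloor10^{-5}r/Q\rfloor$. By \eqref{range}, $w\ge1$ and $\sigma Q\le7/C$.

\begin{lemma}\label{count}
Let $0\le i\le s$, $a,b\le r$ and $|V|\ge n-(2r-a-b)$. Let $\cG\subseteq\binom Va$ and $\cH\subseteq\binom Vb$ be nonempty and $12$-global, and put $u=-\ln(\mu(\cG)\mu(\cH))$. If
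\begin{equation}\label{budget}
(2r-a-b)+u+10i\le Q,
\end{equation}
then $R_i(\cG,\cH)\ge\frac12\,150^{-\lceil i/w\rceil}e^{-\gamma u}$.
\end{lemma}

\begin{proof}
By \eqref{budget}, $a,b\ge r/2$ and $v:=|V|\ge n-Q$. We use induction on $i$.

\emph{The case $i=0$.} Put $\beta=4\sigma$. Place each element of $V$ independently in $W$ with probability $\beta$, in $W'$ with probability $\beta$, and in neither set otherwise. Since $\beta v\ge2r$, we have $\mP(|W|\ge r)\ge0.9$. If $|W|\ge r$, let $g(W)$ be the fraction of $a$-subsets of $W$ that lie in $\cG$; otherwise put $g(W)=0$. Define $g'(W')$ from $\cH$ in the same way. By symmetry,
$$\mE g\ge0.9\mu(\cG),\qquad\mE g'\ge0.9\mu(\cH),\qquad\mE[g(W)g'(W')]\le R_0(\cG,\cH)\mu(\cG)\mu(\cH).$$

Tilt the law of $W$ by the density $g/\mE g$. Then $|W|$ is binomial, conditioned to be at least $r$, and $W$ is a uniform superset of that size of a uniform $F\in\cG$. Given $F$, any $k$ elements outside $F$ all lie in $W$ with probability at most $\beta^k/0.9$. Hence under the tilted law
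$$\mP(T\subseteq W)\le2\sum_{T_1\subseteq T}(12\sigma)^{|T_1|}\beta^{|T|-|T_1|}=2(4\beta)^{|T|}.$$
It follows that fixing $j\ge1$ coordinates multiplies the mean of $g$ by at most $2\cdot4^j\le8^j$. So \eqref{leveld} holds for $g$, and likewise for $g'$. The indicators of $x\in W$ and $x\in W'$ have correlation $-\beta/(1-\beta)$. Therefore
$$\mE[g(W)g'(W')]=\sum_{d\ge0}\Bigl(\frac{-\beta}{1-\beta}\Bigr)^d\langle g^{=d},g'^{=d}\rangle
\ge\mE g\,\mE g'\Bigl(1-\sum_{d\ge1}(5C_2\sigma Q)^d\Bigr)\ge\tfrac12\mu(\cG)\mu(\cH).$$

\emph{Choosing common elements.} Let $i\ge1$ and $j=\min\{i,w\}$. For a $j$-set $S$, let $T(S)\subseteq V\setminus S$ be a set of size at most $Q$ that meets the largest possible fraction $\xi(S)$ of $\cH(S)$. If the link is empty, put $\xi(S)=0$. Call $S$ \emph{good} if
$$\mu(\cG(S))\ge\mu(\cG)/2,\qquad\mu(\cH(S))\ge\mu(\cH)/2,\qquad\xi(S)\le0.1 .$$
We claim that at least half of all $j$-sets are good.

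A random $j$-subset of a uniform member of $\cG$ has density $\mu(\cG(S))/\mu(\cG)$ with respect to the uniform law. By Lemma \ref{entropy}, its deficiency is at most $ju/a\le2\cdot10^{-5}$. By Pinsker's inequality, it is within total variation distance $0.004$ of the uniform law. So the first condition fails for at most a fraction $0.008$ of the $j$-sets. The same applies to the second condition.

For the third, list a uniform member of $\cH$ in random order $x_1,\dots,x_b$. Put $k=\lfloor b/2\rfloor$, $U=\{x_1,\dots,x_k\}$ and $S=\{x_{k+1},\dots,x_{k+j}\}$. Each element outside $S$ of this member lies in $U$ with probability at least $1/3$, so
$$\mP(U\cap T(S)\ne\varnothing)\ge\tfrac13\mE\xi(S).$$
Let $S^*$ be a uniform $j$-subset of $V\setminus U$. The divergence of $(U,S)$ from $(U,S^*)$ is
$$\delta_{k+1}+\dots+\delta_{k+j}\le\frac{ju}{b-k}\le4\cdot10^{-5},$$
so these pairs are within total variation distance $0.005$. Now $S^*$ can be obtained by taking a uniform $j$-subset of $V$ independently of $U$ and conditioning it to avoid $U$. This event has the same probability for every $U$, and that probability is at least $1/2$. Since $\cH$ is $12$-global, we get $\mP(U\cap T(S^*)\ne\varnothing)\le24\sigma Q$. Thus $\mE\xi(S)\le3(24\sigma Q+0.005)\le0.02$, and $\mP(\xi(S)>0.1)\le0.2$. Passing to a uniform $S$ adds at most $0.004$. The claim follows.

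\emph{Restoring globalness.} Fix a good $S$. By Lemma \ref{pieces}, we can cover at least $0.9$ of $\cG(S)$ by disjoint $(\mu(\cG)/20)$-pieces, and at least $0.9$ of $\cH(S)$ by disjoint $(\mu(\cH)/20)$-pieces. All kernels have size at most $u+3\le Q$.

Let $\cP$ be a piece of $\cG(S)$ with kernel $K$. The pieces $\cP'$ of $\cH(S)$ whose kernel $K'$ meets $K$ have total size at most $0.1|\cH(S)|$, because $\xi(S)\le0.1$. Hence
\begin{equation}\label{mass}
\sum_{K\cap K'=\varnothing}|\cP||\cP'|\ge0.72\,|\cG(S)||\cH(S)|.
\end{equation}
For a pair in this sum, the families $\cP^{K'}$ and $\cP'^{K}$ on $V\setminus(S\cup K\cup K')$ are $12$-global. Their parameter $u'$ satisfies
$$u'\le u+2\ln40-|K|-|K'|\le u+8-|K|-|K'|.$$
The quantity $2r-a-b$ has grown by $2j+|K|+|K'|$, and $2j+8\le10j$. So these families satisfy the hypotheses of the lemma with $i-j$ in place of $i$. By \eqref{bayes}, removing the two kernels multiplies $\pi_{i-j}$ by at least $e^{-\gamma(|K|+|K'|)}$. Each family retains at least half of its piece. The induction hypothesis and \eqref{mass} now give
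$$R_{i-j}(\cG(S),\cH(S))\ge\frac{0.72}{4}\cdot\frac12\,150^{1-\lceil i/w\rceil}e^{-\gamma(u+8)}.$$

A uniform pair with intersection of size $i$ is obtained by choosing a uniform $S$ and then a uniform pair in $V\setminus S$ with intersection of size $i-j$. Therefore
$$R_i(\cG,\cH)=\mE_S\left[\frac{\mu(\cG(S))\mu(\cH(S))}{\mu(\cG)\mu(\cH)}\,R_{i-j}(\cG(S),\cH(S))\right].$$
We keep only the good sets $S$. Since $8\gamma\le1$ and $\frac12\cdot\frac14\cdot0.18\cdot e^{-1}>\frac1{150}$, the lemma follows.
\end{proof}

From here on, a \emph{piece} is a $\sigma^{3t}$-piece in $\binom{[n]}r$. Its kernel has at most $3tL$ elements.

\begin{lemma}\label{cross}
There is a constant $C_1$ such that, with $\kappa=\exp\bigl(-C_1(1+t^2L/r)\bigr)$, any two pieces $\cP,\cP'$ whose kernels share at most $s$ elements satisfy
$$e(\cP,\cP')\ge\kappa\,|\cP||\cP'|\,D/N .$$
The two pieces may coincide.
\end{lemma}

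\begin{proof}
Let the kernels be $K,K'$, and put $j=|K\cap K'|$. Apply Lemma \ref{count} to $\cP^{K'}$ and $\cP'^K$ with $i=s-j$. Here $|K|+|K'|+u\le6tL+2$, so \eqref{budget} holds. Each pair with intersection of size $s-j$ gives an adjacent pair in $\cP\times\cP'$. Using \eqref{bayes} to remove $K\setminus K'$ and $K'\setminus K$, we obtain
$$e(\cP,\cP')\ge\tfrac18\,150^{-\lceil s/w\rceil}e^{-\gamma Q}\,\pi_{s-j}(n-j,r-j,r-j)\,|\cP||\cP'|.$$
By \eqref{bayes} again,
$$D/N\le D_j/N=\pi_{s-j}(n-t,r-j,r-t)\le(1-2\sigma)^{-t}\,\pi_{s-j}(n-j,r-j,r-j),$$
and $(1-2\sigma)^{-t}\le2$. Both $s/w$ and $\gamma Q$ are at most an absolute constant times $t^2L/r$.
\end{proof}

\begin{lemma}\label{far}
If $|\cF|=N$ and $e(\cF)\le10^{-4}\kappa ND/(tL)$, then some star contains at least $0.99N$ members of $\cF$.
\end{lemma}

\begin{proof}
Partition $\cF$ into pieces and a remainder, which has size at most $\sigma^tN$ by \eqref{basic}. Pick a uniform member of $\cF$. Let $K$ be the kernel of its piece, or $K=\varnothing$ if it lies in the remainder. Let $K'$ be an independent copy of $K$. By Lemma \ref{cross},
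$$\mP(|K\cap K'|\le s)\le2\sigma^t+\frac{2e(\cF)}{\kappa ND}\le\frac{10^{-3}}{tL}.$$
With $y_x=\mP(x\in K)$, this gives $\sum_xy_x^2=\mE|K\cap K'|\ge t-10^{-3}/L$. Also $\sum_xy_x\le3tL$. Put $\theta=e^3\sigma$ and $X=\{x:y_x\ge\theta\}$. The elements outside $X$ contribute at most $3\theta tL\le10^{-3}/L$ to $\sum y_x^2$. Hence
\begin{equation}\label{squares}
\sum_{x\in X}y_x^2\ge t-0.002/L .
\end{equation}

If $|Y|\ge t$, then at most $\sigma^{|Y|-t}N$ vertices contain $Y$. So $\mP(K\cap X=Y)\le\sigma^{|Y|-t}$ for every $Y$, the case $|Y|<t$ being trivial. Write $h$ for the binary entropy in nats. Then
$$\sum_{x\in X}h(y_x)\ge H(K\cap X)\ge L\Bigl(\sum_{x\in X}y_x-t\Bigr)\ge L\sum_{x\in X}y_x(1-y_x)-0.002 .$$
Put $z_x=\min\{y_x,1-y_x\}$ and $\psi(z)=Lz(1-z)-h(z)$. We have shown that $\sum_{x\in X}\psi(z_x)\le0.002$.

Since $h(z)\le z\ln(e/z)$, we have $\psi(z)\ge z\bigl(\ln(z/\sigma)-1-Lz\bigr)$. The last factor is concave in $z$ and is at least $1$ at $z=\theta$ and at $z=1/2$. So $\psi(z)\ge z$ on $[\theta,1/2]$. For $z<\theta$ we have $\psi(z)\ge-\sigma-L\theta^2\ge z-2\theta$. In $X$, this second case occurs only on the set $Z_0=\{x:y_x>1/2\}$, which has at most $6tL$ elements. Consequently
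$$\sum_{x\in X}z_x\le0.002+12\theta tL\le0.01 .$$
Thus $\mP(Z_0\subseteq K)\ge0.99$. By \eqref{squares}, $|Z_0|\ge\sum_{x\in X}y_x^2-0.01>t-1$. Any $t$-subset of $Z_0$ is the centre of the required star.
\end{proof}

\begin{lemma}\label{near}
Let $\cS=\cS_Z$ be a star, $\cA\subseteq\cS$, $\cB\cap\cS=\varnothing$ and $|\cA|=|\cB|=m$, where $1\le m\le N/50$. Then
$$e(\cB,\cS\setminus\cA)\ge\begin{cases}0.9\,mD,&m<\sigma^tN,\\ \kappa mD/4,&m\ge\sigma^tN.\end{cases}$$
\end{lemma}

\begin{proof}
Let $m\ge\sigma^tN$. By \eqref{basic} and Lemma \ref{pieces}, disjoint pieces cover at least half of $\cB$. None of their kernels contains $Z$. The family $\cS\setminus\cA$ contains at least half of $\cS$, so it is a piece with kernel $Z$. Now apply Lemma \ref{cross} and sum over the pieces of $\cB$.

Let $m<\sigma^tN$. Choose $F\in\cB$ uniformly, and then a uniform neighbour $A$ of $F$ in $\cS$. It suffices to prove that $\varphi=\mP(A\in\cA)$ is at most $0.1$.

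Condition on $Y=F\cap Z$, and put $V=[n]\setminus Z$ and $F_0=F\setminus Z$. Then $A\setminus Z=S\cup P$, where $S$ is a uniform $(s-|Y|)$-subset of $F_0$ and $P$ is a uniform subset of $V\setminus F_0$ of a fixed size at most $r$. By Lemma \ref{entropy}, $\df(S)\le\frac{2s}r\df(F_0)$. Given $S$, the set $V\setminus F_0$ is a random subset of $V\setminus S$ whose average deficiency is $\df(F_0)-\df(S)$. So, again by Lemma \ref{entropy}, the average deficiency of $P$ given $S$ is at most $2\sigma\df(F_0)$. The chain rule and the data processing inequality give
$$\df(A\setminus Z)\le(2s/r+2\sigma)\df(F_0).$$

We now remove the conditioning. By Jensen's inequality, the average over $Y$ of $\df(F_0)$ is at most $\ln\bigl(\binom nr/m\bigr)$. By \eqref{basic} and $m<\sigma^tN$, this is at most $3\ln(N/m)$. Deficiency is convex, so the unconditional law of $A$ satisfies
$$\varphi\ln(N/m)-\ln2\le\df(A\setminus Z)\le(6s/r+6\sigma)\ln(N/m).$$
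As $\ln(N/m)\ge tL$, we get $\varphi\le0.1$.
\end{proof}

\begin{proof}[Proof of the hard part]
For Theorem \ref{sharp} put $p_1=0.99p_0$. For Theorem \ref{wide} put $p_1=p_0\exp(C(1+t^2L/r))$. In the second case $p_1\le\Lambda e^{C+t}/D=D^{-1+o(1)}$, so $p_1<1$. Since $p_0D\ge rL$ and $C$ is large compared with $C_1$, in both cases
\begin{equation}\label{p1}
p_1\kappa D\ge10^5t^2L^2 .
\end{equation}

There are at most $(e\sigma^{-2t})^N\le e^{3tLN}$ families of size $N$. By Lemma \ref{far} and \eqref{p1}, a family that has fewer than $0.99N$ members in every star is independent in $G_{p_1}$ with probability at most $e^{-10tLN}$. So w.h.p.
\begin{itemize}
\item[(a)] every independent set of $G_{p_1}$ of size $N$ or $N+1$ has at most $N/50$ members outside some star.
\end{itemize}

Call $m$ \emph{expanding} if, for every star $\cS$, every set of $m$ vertices outside $\cS$ has more than $m$ neighbours in $\cS$ in $G_{p_1}$. If $m$ is not expanding, then there is a triple $(\cS,\cA,\cB)$ as in Lemma \ref{near} with no edge of $G_{p_1}$ between $\cB$ and $\cS\setminus\cA$. The number of triples is at most
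$$e^\Lambda\Bigl(\frac em\binom nr\Bigr)^{2m}.$$
We apply Lemma \ref{near} in three ranges.

If $\sigma^tN\le m\le N/50$, there are at most $e^{8tLm}$ triples. By \eqref{p1}, each has no edge with probability at most $e^{-10^4tLm}$.

If $m<\sigma^tN$ in Theorem \ref{wide}, there are at most $e^{4\Lambda m}$ triples. As $p_1\ge10p_0$, each has no edge with probability at most $e^{-9\Lambda m}$.

If $D^{0.9}<m<\sigma^tN$ in Theorem \ref{sharp}, then $\ln m\ge0.89\Lambda$, so there are at most $e^{0.3\Lambda m}$ triples. Each has no edge with probability at most $e^{-0.8\Lambda m}$.

Thus w.h.p. all $m$ in these ranges are expanding. An independent set with at least $N$ members, exactly $m$ of them outside a star $\cS$, omits at most $m$ members of $\cS$. So $m$ is not expanding. Together with (a), this proves part 2 of Theorem \ref{wide}.

For Theorem \ref{sharp} it remains to deal with $m\le D^{0.9}$. Put $p_2=2p_0$. We claim that w.h.p.
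\begin{itemize}
\item[(b)] there are no star $\cS$, set $\cB$ of $m$ vertices outside $\cS$ and set $\cA\subseteq\cS$ of size $m-1$ or $m$, with $2\le m\le D^{0.9}$, such that $G_{p_1}$ has no edge between $\cB$ and $\cS\setminus\cA$, while every member of $\cA$ has at least two neighbours in $\cB$ in $G_{p_2}$.
\end{itemize}
Fix $\cS$ and $\cB$. Put $E=e(\cB,\cS)\ge mD$ and $y=p_0E/m\ge\Lambda$. At most $m^2\le E/100$ of these $E$ edges go to $\cA$. So the first requirement in (b) has probability at most $e^{-0.98ym}$. The second concerns other edges and is independent of it.

Let $d(A)\le m$ be the number of neighbours of $A\in\cS$ in $\cB$ in $G(n,r,s)$. Summed over all $\cA$ of size $k\in\{m-1,m\}$, the probability of the second requirement is at most
$$\frac1{k!}\Bigl(\sum_{A\in\cS}p_2^2d(A)^2\Bigr)^k\le\frac{(p_2^2mE)^k}{k!}\le(2ep_2^2E)^k\le(22y^2D^{-0.1})^k .$$
Since $k\ge m/2$ and $\ln D\ge0.99\Lambda$, the total probability for given $\cS$ and $\cB$ is at most
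$$2e^{-0.98ym}(22y^2)^mD^{-0.05m}\le e^{-1.02\Lambda m}.$$
There are at most $n^te^{\Lambda m}$ choices of $\cS$ and $\cB$, and $t\ln n=o(\Lambda)$. Summing over $m$ proves (b).

Assume now (a), (b), the expansion of every $m$ with $D^{0.9}<m\le N/50$, and $p_1\le\tau_1\le\tau_2\le p_2$. All of this holds w.h.p.

Suppose that $G_{\tau_1}$ has an independent set of size $N+1$. By (a), there are a star $\cS$ and a set $\cB$ of at most $N/50$ vertices outside it whose neighbourhood $\cA$ in $\cS$, taken in $G_{\tau_1}$, satisfies $|\cA|<|\cB|$. Choose $\cB$ minimal with this property, and put $m=|\cB|$. The definition of $\tau_1$ gives $m\ge2$, and expansion gives $m\le D^{0.9}$. By minimality, deleting any one member of $\cB$ leaves at least $m-1$ neighbours. Hence $|\cA|=m-1$, and every member of $\cA$ has at least two neighbours in $\cB$. This contradicts (b).

Suppose that $G_{\tau_2}$ has an independent set of size $N$ that is not a star. In the same way we find a minimal nonempty $\cB$ whose neighbourhood $\cA$ in a star, taken in $G_{\tau_2}$, satisfies $|\cA|\le|\cB|=m$. Again $2\le m\le D^{0.9}$. Deleting any one member of $\cB$ leaves at least $m$ neighbours. So $|\cA|=m$, and every member of $\cA$ has at least two neighbours in $\cB$. This also contradicts (b).

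Both properties are preserved when edges are added, and Theorem \ref{sharp} follows.
\end{proof}

\end{document}
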